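\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Invariant manifolds of generic symplectic maps\\ are normally hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Kupka--Smale theorem for invariant manifolds of symplectic maps. For a $C^r$-generic symplectomorphism, $2\le r<\infty$, every closed invariant $C^r$ submanifold of positive dimension is symplectic and $r$-normally hyperbolic. Nothing is assumed about its topology, its isolation or the dynamics on it. For $r=1$ we obtain normal hyperbolicity of all closed invariant symplectic submanifolds. We deduce a symplectic version of Ma\~n\'e's theorem that persistent manifolds are normally hyperbolic. For $r=\infty$ the statement fails because of KAM tori. There we show that, generically, the entropy on an invariant $C^r$ submanifold of positive codimension is $O(1/r)$, so that the smooth ones have zero entropy.
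\end{abstract}

\section{Introduction}

The aim of this paper is to show that, for a generic symplectic map of finite smoothness, normal hyperbolicity is the only source of invariant manifolds which are as smooth as the map. The result has four main features: 1) it concerns all invariant manifolds of the map at once, and not the continuation of a given one; 2) the manifolds need not be isolated, and the dynamics on them is arbitrary; 3) the map need not be a twist map or close to integrable; 4) the rate conditions which we obtain are exactly those known to be sufficient for $C^r$ persistence.

The classical theory goes in the opposite direction. Fenichel \cite{Fe} and Hirsch, Pugh and Shub \cite{HPS} proved that rate conditions of order $r$ make a manifold $C^r$ and persistent. Capi\'nski and Zgliczy\'nski \cite{CZ} gave a non-perturbative version, in which the existence and the smoothness follow from topological conditions and from checkable bounds on the first derivative. Without rate conditions one still obtains an invariant set \cite{CK,SC}, but it need not be a manifold. This raises the question of which invariant manifolds are out of reach of rate conditions. Berger and Bounemoura \cite[Question 1]{BB} ask, in the same vein, which invariant $C^r$ manifolds persist under $C^r$ perturbations.

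The closest earlier result is due to Ma\~n\'e \cite{Ma}. He proved that a manifold is normally hyperbolic if, for every $C^1$-nearby diffeomorphism, the maximal invariant set in a fixed neighbourhood is a $C^1$-nearby manifold. This assumes uniqueness of the continuation, and it relies on dissipative perturbations. Symplectic perturbations are more restrictive: they cannot remove an elliptic point or, if they are small in a sufficiently fine topology, a KAM torus \cite{Mo}. The generic properties of periodic points of symplectic maps were established by Robinson \cite{Ro}. In positive dimension the results known to us treat special classes. Takens \cite{Ta}, Herman \cite{He} and Wang \cite{Wa} destroy invariant circles and Lagrangian tori of twist maps by perturbations of low regularity. Normally elliptic slow manifolds are expected not to persist \cite{MK}, although in the analytic case they survive up to an exponentially small error \cite{GL}. It is also known that a manifold which is \emph{assumed} to be normally hyperbolic is symplectic, see \cite{GLS} and the references there.

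The main difficulty is that the manifold is not known when the perturbation is chosen. We therefore build a single small perturbation, made of many tiny pieces, which every manifold of bounded geometry has to cross. A manifold which survives it must, in the limit, satisfy two inequalities for the first derivative of the map. We call them `growth conditions'. We then show that the growth conditions force the manifold to be symplectic and normally hyperbolic. For $r=1$ the manifold can oscillate on the same scale as the perturbation, so a different construction is needed. It must also be switched off near finitely many manifolds, whose hyperbolicity it could otherwise spoil. For $r=\infty$ we use a counting argument.

Several ingredients have well known ancestors. Deducing hyperbolicity from the absence of bounded orbits goes back to Sacker and Sell \cite{SS} and Ma\~n\'e \cite{Ma2}. Our mixed differences play the role of the quadrilaterals used in the study of accessibility \cite{DW}. The point sets of Lemma \ref{lem:towers} are a dynamical variant of dense forests \cite{SW}. The discretization in Section \ref{sec:entropy} is in the spirit of Kaloshin and Hunt \cite{KH}.

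Section \ref{sec:prelim} fixes the notation and Section \ref{sec:main} states the results. Section \ref{sec:growth} studies the growth conditions, and Section \ref{sec:families} reduces the problem to compact families of manifolds. The cases $r\ge2$ and $r=1$ are treated in Sections \ref{sec:Cr} and \ref{sec:C1}, persistence in Section \ref{sec:persist}, and the case $r=\infty$ in Section \ref{sec:entropy}. Two auxiliary lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $\nu$, with a Riemannian metric. We write $\Symp^r(M)$ for the Baire space of its $C^r$ symplectomorphisms with the $C^r$ topology. Here $r$ is a positive integer or $\infty$. For a subspace $E\subset T_xM$ we write $E^\omega$ for its $\omega$-orthogonal. For a linear map $A$ we put $m(A)=\min_{\|v\|=1}\|Av\|$, and we put $\|Df\|=\max_x\|Df(x)\|$.

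We fix a finite atlas of Darboux charts, each of which extends to a neighbourhood of the closure of its domain. The Euclidean norms of the charts are uniformly equivalent to the Riemannian norm, and we use them in local computations. The Hamiltonian vector field of $H$ is defined by $\omega(\cdot,X_H)=dH$. Finite differences are denoted by $\Delta_aF(v)=F(v+a)-F(v)$. The letters $c,C$ stand for positive constants which may change from line to line.

By compactness, there are a finite set $\mathcal Z$ of unit covectors on $\mathbb R^\nu$ and $c_0>0$ such that for any vectors $a,b,z$ some $\zeta\in\mathcal Z$ satisfies
\begin{equation}\label{eq:zeta}
|\zeta(a)|\ge c_0\|a\|,\qquad |\zeta(b)|\ge c_0\|b\|,\qquad |\zeta(z)|\ge c_0\|z\|.
\end{equation}

\subsection{Normal hyperbolicity}

By a \emph{closed submanifold} we always mean a compact embedded submanifold $V\subset M$ without boundary, of dimension $d$ with $0<d<\nu$. It may be disconnected, so periodic manifolds are included. It is \emph{invariant} if $f(V)=V$, and \emph{locally maximal} if $V=\bigcap_{n\in\mathbb Z}f^n(U)$ for a neighbourhood $U$ of $V$.

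\begin{definition}
A closed invariant $C^1$ submanifold $V$ is \emph{$r$-normally hyperbolic} if there are a continuous invariant splitting $T_VM=E^s\oplus TV\oplus E^u$ and constants $C>0$, $\lambda>1$ such that, for $x\in V$, $n\ge0$ and $0\le k\le r$,
\begin{equation}\label{eq:rates}
\|Df^n|_{E^s_x}\|\le C\lambda^{-n}m(Df^n|_{T_xV})^k,\qquad
\|Df^{-n}|_{E^u_x}\|\le C\lambda^{-n}m(Df^{-n}|_{T_xV})^k.
\end{equation}
\end{definition}

We use the following two known results.

\begin{theorem}[{\cite[Theorem 4.1]{HPS}, \cite[Theorem 2.1 and Corollary 2.2]{BB}}]\label{th:HPS}
Let $V$ be $r$-normally hyperbolic for a $C^1$ diffeomorphism $f$. There is a neighbourhood $U$ of $V$ such that, for $g$ $C^1$-close to $f$, the set $V(g)=\bigcap_ng^n(U)$ is an $r$-normally hyperbolic $C^1$ submanifold. Moreover $V(f)=V$, and $V(g)\to V$ in $C^1$ as $g\to f$ in $C^1$. If the maps are $C^r$, then so are the manifolds, and $V(g)\to V$ in $C^r$ as $g\to f$ in $C^r$.
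\end{theorem}

\begin{theorem}[\cite{Ro}]\label{th:Rob}
The maps with finitely many periodic points of each period are dense in $\Symp^r(M)$.
\end{theorem}

\section{Main results}\label{sec:main}

\subsection{Definitions and setup}

A property holds for a \emph{generic} map if it holds on a countable intersection of open dense sets. We write a closed $C^r$ submanifold as $e_0(\Lambda)$, where $\Lambda$ is a closed smooth manifold and $e_0:\Lambda\to M$ is a $C^r$ embedding. To compare embeddings we regard $M$ as a submanifold of a Euclidean space.

\begin{definition}
A closed invariant $C^r$ submanifold $e_0(\Lambda)$ of $f\in\Symp^r(M)$ is \emph{symplectically $C^r$-persistent} if, for each $\varepsilon>0$, every $g\in\Symp^r(M)$ close enough to $f$ has an invariant submanifold $e(\Lambda)$ with $\|e-e_0\|_{C^r}<\varepsilon$.
\end{definition}

No uniqueness of the continuation is required.

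\subsection{The main theorems}

\begin{theorem}[Main result]\label{th:main}
Let $2\le r<\infty$. For a generic $f\in\Symp^r(M)$, every closed invariant $C^r$ submanifold is symplectic and $r$-normally hyperbolic.
\end{theorem}

\begin{corollary}
Such a map has at most countably many closed invariant $C^r$ submanifolds. None of them is isotropic, coisotropic or of odd dimension.
\end{corollary}

The countability holds because, by Theorem \ref{th:HPS}, each of these manifolds is the maximal invariant set in a finite union of sets from a countable base of $M$.

\begin{theorem}\label{th:C1}
For a generic $f\in\Symp^1(M)$, every closed invariant symplectic $C^1$ submanifold is $1$-normally hyperbolic.
\end{theorem}

The next theorem applies to every map, generic or not.

\begin{theorem}\label{th:persist}
Let $1\le r<\infty$ and let $V$ be a closed invariant $C^r$ submanifold of $f\in\Symp^r(M)$. If $r=1$, assume that $V$ is symplectic. If $V$ is symplectically $C^r$-persistent, then it is a Hausdorff limit of symplectic $r$-normally hyperbolic manifolds of $f$ which are homeomorphic to $V$. Moreover, $V$ is $r$-normally hyperbolic if and only if it is locally maximal and symplectically $C^r$-persistent.
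\end{theorem}

\begin{theorem}\label{th:entropy}
For a generic $f\in\Symp^\infty(M)$, every $r\ge1$ and every closed invariant $C^r$ submanifold $V$,
\begin{equation}\label{eq:entropy}
h_{\rm top}(f|_V)\le\frac{5\nu(\nu+1)}{r}\log\|Df\|.
\end{equation}
In particular, $f$ has zero entropy on every closed invariant $C^\infty$ submanifold.
\end{theorem}

\subsection{Comments and examples}

\begin{example}
Elliptic fixed points persist, so dimension zero has to be excluded. On a surface, an elliptic point with nonzero twist is surrounded by invariant $C^\infty$ circles, and the same holds for all $C^\infty$-nearby maps \cite{Mo,He}. Hence Theorem \ref{th:main} fails for $r=\infty$. For finite $r\ge2$ it shows that no KAM theorem, for tori of any dimension, can produce isotropic tori as smooth as the map on an open set of maps.
\end{example}

\begin{example}
The order $1/r$ in (\ref{eq:entropy}) is optimal. Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with largest eigenvalue $\lambda$, and let $f=A\times A^{r+1}$ on $\mathbb T^4$. The torus $\mathbb T^2\times\{0\}$ is $r$-normally hyperbolic. Every nearby $g$ thus has an invariant $C^r$ torus with entropy $\log\lambda$, while $\log\|Dg\|$ is close to $(r+1)\log\lambda$.
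\end{example}

\begin{remark}
We do not know whether the word `symplectic' can be moved from the assumption of Theorem \ref{th:C1} to its conclusion. Our proof for $r=1$ uses the invariant complement $(TV)^\omega$.
\end{remark}

\section{Growth conditions}\label{sec:growth}

In this section $f\in\Symp^1(M)$ and $r\ge1$. For a nonzero subspace $E\subset T_xM$, a vector $v\in T_xM$ and $n\in\mathbb Z$ we write
\[
E_n=Df^nE,\qquad v_n=Df^nv,\qquad m_n=m(Df^n|_E).
\]

\begin{definition}
We say that $E$ satisfies \emph{growth conditions} of order $r$ with constant $K\ge1$ if, for all integers $k<l<n$, all $a,b\in E$ and all $z\in E^\omega$,
\begin{align}
\sum_{k<i<n}\|a_i\|^r\|z_i\|&\le K\big(\|a_k\|^r\|z_k\|+\|a_n\|^r\|z_n\|\big),\label{eq:G1}\\
\|z_l\|&\le K\big(\|b_k\|^r\|z_k\|+\|a_n\|^r\|z_n\|\big)\qquad\text{if }\|a_l\|=\|b_l\|=1.\label{eq:G2}
\end{align}
\end{definition}

These conditions are unchanged when $E$ is replaced by $E_1$, or $f$ by $f^{-1}$. For fixed $K$ they are closed in $(f,E)$, with the $C^1$ topology on $f$.

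\subsection{Growth along a single orbit}

\begin{lemma}\label{lem:alt}
There are $c>0$ and $\lambda>1$, depending only on $K$, such that if $E$ satisfies growth conditions, then each $z\in E^\omega$ satisfies at least one of
\begin{align}
m_n^r\|z_n\|&\ge c\lambda^n\|z\|\qquad\text{for all }n\ge0,\label{eq:fwd}\\
m_{-n}^r\|z_{-n}\|&\ge c\lambda^n\|z\|\qquad\text{for all }n\ge0.\label{eq:bwd}
\end{align}
\end{lemma}

\begin{proof}
Let $\alpha_n=m_n^r\|z_n\|$. By (\ref{eq:G2}), $\|z\|\le K(\alpha_k+\alpha_n)$ whenever $k<0<n$. Hence $\alpha_n\ge\|z\|/2K$ holds for all $n>0$ or for all $n<0$. By symmetry, assume the first case.

For a unit vector $a\in E$ put $w_n=\|a_n\|^r\|z_n\|$ and $S_n=w_0+\dots+w_{n-1}$. Since $w_0\le2Kw_n$, condition (\ref{eq:G1}) gives $S_n\le K'w_n$ for $n\ge1$, where $K'=2K(K+1)+K$. Thus $S_{n+1}\ge\lambda S_n$ with $\lambda=1+1/K'$, and $w_n\ge\lambda^{n-1}\|z\|/K'$. Minimizing over $a$ gives (\ref{eq:fwd}).
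\end{proof}

\begin{lemma}\label{lem:split}
Assume that $E$ satisfies growth conditions and that all $E_n$ lie in a compact set of symplectic subspaces. Let $E^s$ and $E^u$ consist of the vectors of $E^\omega$ with bounded forward and backward orbit, respectively. Then $E^\omega=E^s\oplus E^u$, the two summands have equal dimensions, and for $n\ge0$
\begin{equation}\label{eq:split}
\|Df^n|_{E^s}\|\,\|Df^n|_E\|^r\le C\lambda^{-n},\qquad
\|Df^{-n}|_{E^u}\|\,\|Df^{-n}|_E\|^r\le C\lambda^{-n}.
\end{equation}
Moreover, (\ref{eq:rates}) holds with $E$ in place of $T_xV$. The constants depend only on $K$, $r$ and the compact set.
\end{lemma}

\begin{proof}
On $E_n$ and $E_n^\omega$ there are inner products compatible with $\omega$ and uniformly equivalent to the metric. With respect to them the singular values of a symplectic map come in reciprocal pairs. Therefore
\begin{equation}\label{eq:pairing}
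m_n\le C,\qquad c\le m_n\|Df^n|_E\|\le C\qquad(n\in\mathbb Z).
\end{equation}
For the same reason, for each $n>0$ there is a subspace $F^{(n)}\subset E^\omega$ of half the dimension of $E^\omega$ on which $\|z_n\|\le C\|z\|$.

Let $0\le l\le n$. Lemma \ref{lem:alt} and (\ref{eq:pairing}), applied to $E_l$, give $\|z_l\|\le C\max(\|z\|,\|z_n\|)$. So any limit of the $F^{(n)}$ lies in $E^s$, and $2\dim E^s\ge\dim E^\omega$. The same holds for $E^u$. By Lemma \ref{lem:alt} and (\ref{eq:pairing}), no nonzero vector of $E^\omega$ has a bounded full orbit. Hence $E^s\cap E^u=0$, which gives the splitting.

For $0\ne z\in E^s$ the vector $z_n$ cannot satisfy (\ref{eq:fwd}), so it satisfies (\ref{eq:bwd}). Since $m(Df^{-n}|_{E_n})=\|Df^n|_E\|^{-1}$, this is the first inequality of (\ref{eq:split}). The second is symmetric. Finally, (\ref{eq:split}) and (\ref{eq:pairing}) imply (\ref{eq:rates}).
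\end{proof}

\subsection{Growth on a closed manifold}

\begin{theorem}\label{th:criterion}
Let $V$ be a closed invariant $C^1$ submanifold whose tangent spaces all satisfy growth conditions of order $r$ with the same constant. Then $V$ is symplectic and $r$-normally hyperbolic.
\end{theorem}

\begin{proof}
If $V$ is symplectic, then Lemma \ref{lem:split} gives the splitting and the rates. The bundles are continuous, since their dimensions are constant and (\ref{eq:split}) passes to limits. It remains to show that the kernel $\mathcal K_x=T_xV\cap(T_xV)^\omega$ is zero for all $x\in V$.

Let $Z^u$ be the set of $x\in V$ for which some nonzero $z\in\mathcal K_x$ has a bounded backward orbit. Define $Z^s$ in the same way with forward orbits. For $0\neq z\in\mathcal K_x$ we have $m_n\le\|z_n\|/\|z\|$. Hence (\ref{eq:fwd}) implies $(\|z_n\|/\|z\|)^{r+1}\ge c\lambda^n$, and (\ref{eq:bwd}) implies the same in the past. If the backward orbit of $z$ is bounded, then all its iterates must satisfy (\ref{eq:fwd}), and so
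\begin{equation}\label{eq:kernel}
\|z_{l+n}\|\ge c\lambda^{n/(r+1)}\|z_l\|\qquad(l\in\mathbb Z,\ n\ge0).
\end{equation}
It follows that $Z^u$ is compact and invariant, and by symmetry so is $Z^s$.

\emph{Step 1: $Z^u\cap Z^s=\emptyset$.} Suppose that $z,z'\in\mathcal K_x$ are unit vectors, bounded in the past and in the future, respectively. We apply (\ref{eq:fwd}) to $z$, using $m_n\le\|z'_n\|$. We apply (\ref{eq:bwd}) to $z'_n$, using $m(Df^{-n}|_{T_{f^nx}V})\le1/\|z_n\|$. This gives
\[
\|z'_n\|^r\|z_n\|\ge c\lambda^n,\qquad\|z_n\|^r\|z'_n\|\le C\lambda^{-n}.
\]
These inequalities are incompatible, because $\|z_n\|\ge\|z'_n\|$ for large $n$.

\emph{Step 2: if some $z\in\mathcal K_x$ has an unbounded backward orbit, then the $\alpha$-limit set of $x$ meets $Z^s$.} Choose $n_i\to\infty$ with $\|z_{-n_i}\|\ge\|z_{-n}\|$ for $0\le n\le n_i$. Any limit of $z_{-n_i}/\|z_{-n_i}\|$ is a unit vector of the kernel with a bounded forward orbit.

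Suppose now that some $\mathcal K_x\ne0$. By Step 2, one of the sets $Z^u,Z^s$ is nonempty. Replacing $f$ by $f^{-1}$ if necessary, we assume $Z^u\ne\emptyset$. Let $J_n(x)$ be the Jacobian of $Df^n|_{T_xV}$.

\emph{Step 3: $J_n>2$ on $Z^u$ for some $n>0$.} Let $x\in Z^u$. By Steps 1 and 2, all vectors of $\mathcal K_x\ne0$ satisfy (\ref{eq:kernel}). The form $\omega$ induces an invariant volume on $T_xV/\mathcal K_x$. Let $\phi(x)>0$ be its density with respect to the quotient metric, with $\phi(x)=1$ if the quotient is trivial. The function $\phi$ is measurable, and
\[
J_n(x)=\big|\det Df^n|_{\mathcal K_x}\big|\,\frac{\phi(x)}{\phi(f^nx)}.
\]
By the recurrence theorem and the ergodic theorem, $\int\log J_1\,d\mu>0$ for every invariant probability measure $\mu$ on $Z^u$. If for each $n$ there were a point of $Z^u$ with $J_n\le2$, a limit of the corresponding orbit averages would violate this.

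\emph{Step 4: the contradiction.} Fix $n$ from Step 3. Let $U$ be a compact neighbourhood of $Z^u$ in $V$, disjoint from $Z^s$, on which $J_n>2$. If the backward orbit of $y$ stays in $U$, then $J_{-in}(y)\le2^{-i}$. This forces $\mathcal K_y\ne0$: for odd $d$ it is automatic, and for even $d$ it holds because the form $\omega^{d/2}|_V$ is invariant and bounded. By Step 2, $y\in Z^u$.

As in Conley's criterion for attractors \cite{Co}, it follows that some neighbourhood $U'$ of $Z^u$ in $V$ has all its forward images in $U$. Indeed, otherwise there are points $y_i\to Z^u$ which first leave $U$ at times $n_i\to\infty$. A limit $y$ of $f^{n_i-1}(y_i)$ has its backward orbit in $U$, so $y\in Z^u$, and yet $f(y)\notin\operatorname{int}U$.

We obtain $\operatorname{vol}f^{in}(U')\ge2^i\operatorname{vol}U'$ for all $i$. This is impossible, since $V$ has finite volume.
\end{proof}

\section{Families of manifolds}\label{sec:families}

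Let $e_0:\Lambda\to M$ be a $C^r$ embedding, $1\le r<\infty$, and let $\varepsilon>0$ be small. Consider all uniform limits $e$ of $C^r$ maps $\Lambda\to M$ lying within $C^r$ distance $\varepsilon$ of $e_0$. We call the collection $\cV$ of their images a \emph{family of order $r$} around $e_0(\Lambda)$.

Such a family is compact in the Hausdorff metric. The maps $e$ are uniformly bi-Lipschitz embeddings, and their derivatives of order $r-1$ are uniformly Lipschitz. For $r\ge2$, convergence in $\cV$ implies convergence of the tangent spaces. There are countably many diffeomorphism types of $\Lambda$, and the spaces of embeddings are separable and metrizable. Thus any set of closed $C^r$ submanifolds is covered by countably many families around its members, even if $\varepsilon$ has to be small in terms of $e_0$.

Let $\cG(\cV)$ be the set of $g\in\Symp^r(M)$ for which every $g$-invariant $V\in\cV$ is a symplectic $r$-normally hyperbolic manifold.

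\begin{lemma}\label{lem:open}
Let $g_j\to f$ in $C^1$ and let $V_j\in\cV$ be $g_j$-invariant. Assume that $V_j$ converges to a symplectic $r$-normally hyperbolic manifold $V$ of $f$. Then, for large $j$, $V_j=V(g_j)$, and this manifold is symplectic and $r$-normally hyperbolic. In particular, $\cG(\cV)$ is open.
\end{lemma}

\begin{proof}
By Theorem \ref{th:HPS}, $V_j\subset V(g_j)$ for large $j$. By invariance of domain, $V_j$ is a union of components of $V(g_j)$. Since $V_j\to V$, it contains all of them. It is symplectic, being $C^1$-close to $V$. The openness follows from the compactness of $\cV$.
\end{proof}

To prove Theorems \ref{th:main} and \ref{th:C1} it is therefore enough to show that $\cG(\cV)$ is dense.

\section{Manifolds of class $C^r$ for $r\ge2$}\label{sec:Cr}

The following lemma tells us where to put the pieces of the perturbation.

\begin{lemma}\label{lem:towers}
Fix a diffeomorphism $f$ of $M$, an integer $j\ge1$, a number $R>0$ and a finite set of labels. For every sufficiently small $\delta>0$ there is a finite set $P\subset M$, with a label attached to each point, such that:
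\begin{enumerate}
\item $d(f^kp,f^lp')>R\delta$ for distinct $p,p'\in P$ and $0\le k,l\le j$;
\item for each label, every geodesic segment of length $\delta^{2/3}$ passes within distance $\delta/j$ of a point of $P$ with that label.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app:towers}.
\end{proof}

\begin{proposition}\label{prop:Cr}
Let $\cV$ be a family of order $r\ge2$ and let $0<\eta<1$. There is $K=K(\cV,\eta)$ with the following property. For each $f\in\Symp^r(M)$ with countably many periodic points there are smooth symplectomorphisms $h_j$ such that:
\begin{enumerate}
\item $\|h_j-\id\|_{C^r}\le C\eta$, with $C$ depending only on $r$ and the atlas, and $h_j\to\id$ in $C^1$;
\item if, along a subsequence, $V_j\in\cV$ is invariant under $g_j=h_j\circ f$ and $V_j\to V$, then all tangent spaces of $V$ satisfy growth conditions of order $r$ for $f$, with constant $K$.
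\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the perturbation.} Let $\mathcal H$ be the set of smooth functions on $\mathbb R^\nu$ supported in the ball of radius $3r$, with $\|H\|_{C^{r+1}}\le\eta$. Fix a sequence in $\mathcal H$ which is dense in this norm. At stage $j$, a label is a list $(\kappa_n,H_n)_{n=1}^N$ with $N\le j$, where the $\kappa_n$ are charts of the atlas and the $H_n$ are among the first $j$ terms of the sequence. Choose $R$ so that chart balls of radius $3r\delta$, with centres more than $R\delta$ apart, are disjoint. Apply Lemma \ref{lem:towers} with $\delta=\delta_j\to0$.

We keep a point $p\in P$ with label $(\kappa_n,H_n)_{n=1}^N$ if each $f^np$ lies in the domain of $\kappa_n$ and the points $fp,\dots,f^Np$ are more than $R\delta$ apart. For each kept $p$ and each $1\le n\le N$ we consider, in the chart $\kappa_n$, the Hamiltonian
\[
y\mapsto\delta^{r+1}H_n\big((y-f^np)/\delta\big).
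\]
All these Hamiltonians have disjoint supports. Let $h_j$ be the time-one map of their sum. In the variable $v=(y-f^np)/\delta$ it is the time-$\delta^{r-1}$ map of $H_n$. Therefore $\|h_j-\id\|_{C^k}\le C\eta\delta^{r-k}$ for $0\le k\le r$, which proves the first claim. Also, for $\|v\|\le3r$,
\begin{equation}\label{eq:h}
h_j(f^np+\delta v)=f^np+\delta v+\delta^rX_{H_n}(v)+O(\delta^{2r-1}).
\end{equation}

\emph{Step 2: the choice of a label.} The limit $V$ is $f$-invariant. Let $x\in V$, $E=T_xV$ and $N\ge1$, and take nonzero $a,b\in E$ and $z\in E^\omega$. We will prove that
\begin{equation}\label{eq:T}
\sum_{n=1}^N\min(\|a_n\|,\|b_n\|)^r\|z_n\|\le\frac C\eta\big(\|b_0\|^r\|z_0\|+\|a_N\|^r\|z_N\|\big),
\end{equation}
where $C$ depends only on $\cV$ and the atlas. After a shift of time, the case $a=b$ gives (\ref{eq:G1}), and a single term of the sum gives (\ref{eq:G2}). By continuity we may assume that $x$ is not periodic.

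We fix charts $\kappa_n$ around $f^nx$ and use their norms. Multiplying $a$ and $b$ by a common factor, we may assume that $\ell_n=\max(\|a_n\|,\|b_n\|)\le1$ for $0\le n\le N$. For each $\zeta\in\mathcal Z$ fix a smooth function $\Theta_\zeta$ supported in the ball of radius $3r$, with $\|\Theta_\zeta\|_{C^{r+1}}\le1$, and equal to $c\,\zeta(v)^{2r+1}$ for $\|v\|\le2r$. Choose $\zeta_n$ by (\ref{eq:zeta}) for $a_n,b_n,z_n$, and put
\[
H_n(v)=\pm\eta\,\ell_n^{r+1}\Theta_{\zeta_n}(v/\ell_n)\in\mathcal H.
\]
With a suitable choice of the sign,
\begin{equation}\label{eq:gain}
\Delta_{a_n}^r\Delta_{b_n}^r\big[dH_n(\cdot)z_n\big](0)
=c\eta\,\ell_n^{-r}|\zeta_n(a_n)|^r|\zeta_n(b_n)|^r|\zeta_n(z_n)|
\ge c\eta\min(\|a_n\|,\|b_n\|)^r\|z_n\|.
\end{equation}

At stage $j$ we pick a label with the charts $\kappa_n$, in such a way that its functions converge to the $H_n$ as $j\to\infty$. Take points of $V_j$ converging to $x$, and geodesic segments of length $\delta^{2/3}$ tangent to $V_j$ at these points. The segments stay within $C\delta^{4/3}$ of $V_j$. By Lemma \ref{lem:towers} there are a point $p\in P$ with the chosen label and a point $y_0\in V_j$ such that $d(p,y_0)=o(\delta)$ and $y_0\to x$. Since $x$ is not periodic, $p$ is kept for large $j$. Since $d(g_j,f)=O(\delta^r)$ in $C^0$, the points $y_n=g_j^n(y_0)\in V_j$ satisfy $d(y_n,f^np)=o(\delta)$ for $n\le N$.

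\emph{Step 3: the limit equation.} In the chart $\kappa_n$ we move the origin to $y_n$ and write points as $u+w$, with $u\in E_n$ and $w\in E_n^\perp$. Let $\pi_n$ be the orthogonal projection onto $E_n^\perp$. Near the origin $V_j$ is a graph $w=\varphi_n(u)$, where $\varphi_n(0)=0$ and $D\varphi_n(0)\to0$. The $C^{r-1}$ norm of $\varphi_n$ and the Lipschitz constant of $D^{r-1}\varphi_n$ are bounded in terms of $\cV$ and the atlas. Let $T_n$ be the Taylor polynomial of $\varphi_n$ of degree $r-1$, and write
\[
\varphi_n(\delta v)=T_n(\delta v)+\delta^r\psi_{n,j}(v).
\]
Along a subsequence, $\psi_{n,j}$ converges locally uniformly to a map $\psi_n:E_n\to E_n^\perp$ satisfying
\begin{equation}\label{eq:psi}
\|\Delta_u^r\psi_n\|\le C\|u\|^r\qquad(u\in E_n).
\end{equation}

Let $A=Df(f^{n-1}x)$, $\gamma(u)=u+T_{n-1}(u)$ and $\Gamma(u+w)=w-T_n(u)$. Take $v\in E_{n-1}$ with $\|Av\|\le2r$, and consider the point $q=\gamma(\delta v)+\delta^r\psi_{n-1,j}(v)$ of $V_j$. We have $f(q)=\delta Av+o(\delta)$. By (\ref{eq:h}), since $r\ge2$,
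\[
g_j(q)=f(\gamma(\delta v))+\delta^r\big(A\psi_{n-1}(v)+X_{H_n}(Av)\big)+o(\delta^r).
\]
We apply $\Gamma$ to both sides. The point $g_j(q)$ lies on $V_j$, and $D\Gamma\to\pi_n$ at distance $O(\delta)$ from the origin. Hence
\begin{equation}\label{eq:limit}
\psi_n(Av)-\pi_n\big(A\psi_{n-1}(v)+X_{H_n}(Av)\big)=\lim_{j\to\infty}\delta^{-r}\,\Gamma\circ f\circ\gamma(\delta v).
\end{equation}
The map $f$ is fixed and $C^r$, while $\Gamma$ and $\gamma$ are polynomials with bounded coefficients. So the $r$-th derivatives of $\Gamma\circ f\circ\gamma$ are equicontinuous in $j$. By Taylor's formula, $\Gamma\circ f\circ\gamma(\delta v)$ differs by $o(\delta^r)$ from a polynomial in $v$ of degree at most $r$. The right side of (\ref{eq:limit}) is a limit of such polynomials, and therefore is one itself.

\emph{Step 4: the estimate.} For $v\in E$ put $F_n(v)=\omega(z_n,\psi_n(v_n))$. The covector $\omega(z_n,\cdot)$ vanishes on $E_n$, and $A$ is symplectic. Pairing (\ref{eq:limit}) with $z_n$ and summing over $n$ gives
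\[
F_N(v)-F_0(v)=\sum_{n=1}^NdH_n(v_n)z_n+Q(v)\qquad\text{if all }\|v_n\|\le2r,
\]
where $Q$ is a polynomial of degree at most $r$. We apply $\Delta_a^r\Delta_b^r$ at $v=0$. This operator annihilates $Q$. By (\ref{eq:psi}),
\[
|\Delta_a^r\Delta_b^rF_0|\le C\|b_0\|^r\|z_0\|,\qquad|\Delta_a^r\Delta_b^rF_N|\le C\|a_N\|^r\|z_N\|.
\]
Together with (\ref{eq:gain}) this proves (\ref{eq:T}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\cV$ be a family of order $r$ and let $\mathcal U\subset\Symp^r(M)$ be open and nonempty. Take $f\in\mathcal U$ from Theorem \ref{th:Rob}. Take $\eta$ so small that the maps $g_j$ of Proposition \ref{prop:Cr} lie in $\mathcal U$.

Suppose that no $g_j$ lies in $\cG(\cV)$. Then each $g_j$ has an invariant $V_j\in\cV$ which is not a symplectic $r$-normally hyperbolic manifold. Along a subsequence $V_j\to V$. By Proposition \ref{prop:Cr} and Theorem \ref{th:criterion}, $V$ is symplectic and $r$-normally hyperbolic for $f$. Since $g_j\to f$ in $C^1$, this contradicts Lemma \ref{lem:open}. Thus $\cG(\cV)$ is dense.
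\end{proof}

\section{Manifolds of class $C^1$}\label{sec:C1}

For $r=1$ the members of a family are only Lipschitz, and the perturbations will not tend to the identity in $C^1$.

\subsection{Admissible planes}

Let $V_0=e_0(\Lambda)$ be a closed symplectic $C^1$ submanifold and let $\theta>0$. We take a small compact neighbourhood of $TV_0$ in the bundle of $d$-planes, and call its elements \emph{admissible}. We then take a sufficiently small family $\cV$ of order $1$ around $V_0$. Since $e-e_0$ has a small Lipschitz constant, short secants of the members of $\cV$ are almost tangent to $V_0$. So we can arrange the following, for some $\rho_0>0$.
\begin{itemize}
\item[(A1)] The admissible planes lie in a compact set of symplectic planes which does not depend on $\theta$.
\item[(A2)] The tangent planes of each $V\in\cV$, which exist almost everywhere, are admissible.
\item[(A3)] Let $E$ be admissible at $x$, and take a chart around $x$. Every admissible plane based within $\rho_0$ of $x$ is the graph of a linear map $E\to E^\omega$ of norm at most $\theta$. If $y\in V\in\cV$ and $d(x,y)<\rho_0$, then in the ball $B(y,\rho_0)$ the set $V$ coincides with the graph of a $\theta$-Lipschitz map $E\to E^\omega$.
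\end{itemize}
Unless they come from Lemma \ref{lem:split}, the constants $c,C$ below depend only on $V_0$ and the atlas. We fix $\theta$ small in terms of them. By an \emph{admissible orbit} of $f$ over $x$ we mean a plane $E\subset T_xM$ for which all $E_n$ are admissible. Let $X(f,K)$ be the set of points over which some admissible orbit satisfies growth conditions of order $1$ with constant $K$. This set is compact and invariant.

\begin{lemma}\label{lem:finite}
If $V\in\cV$ is $f$-invariant and $V\subset X(f,K)$, then $V$ is a symplectic $1$-normally hyperbolic $C^1$ manifold. For given $f$ and $K$ there are finitely many such $V$.
\end{lemma}

\begin{proof}
Let $E$ be an admissible orbit over $x\in V$ which satisfies growth conditions, and let $E'$ be any admissible orbit over $x$. By (A3), $E'_n$ is the graph of a map $\Phi_n:E_n\to E_n^\omega$ of norm at most $\theta$. The derivative preserves the splittings $E_n\oplus E_n^\omega$. Hence, for $a\in E$ and $z\in E^\omega$,
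\[
|\omega(z,\Phi_0a)|=|\omega(z_n,\Phi_na_n)|\le C\|z_n\|\,\|a_n\|.
\]
By (\ref{eq:split}), the right side tends to zero as $n\to+\infty$ if $z\in E^s$, and as $n\to-\infty$ if $z\in E^u$. So $\Phi_0=0$ and $E'=E$.

Thus there is exactly one admissible orbit over each point of $V$. By compactness it depends continuously on the point. By (A2) it is the tangent plane almost everywhere, so $V$ is $C^1$. Theorem \ref{th:criterion} gives normal hyperbolicity. The manifolds in question form a compact subset of $\cV$, which is discrete by Lemma \ref{lem:open} with $g_j=f$.
\end{proof}

\subsection{The perturbation}

\begin{proposition}\label{prop:C1}
For every sufficiently small $\eta>0$ there is $K=K(\cV,\eta)$ with the following property. Let $f\in\Symp^1(M)$, let $Y$ be a compact, possibly empty, invariant set, and let $\beta_j\to0$ be positive. There are smooth symplectomorphisms $h_j$, defined for large $j$, such that:
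\begin{enumerate}
\item $\|h_j-\id\|_{C^1}\le C\eta$, $\|h_j-\id\|_{C^0}\le\beta_j$, and $h_j=\id$ on the $1/j$-neighbourhood of $Y$;
\item if, along a subsequence, $V_j\in\cV$ is invariant under $g_j=h_j\circ f$ and $V_j\to V$, then every admissible orbit over a non-periodic point of $V\setminus Y$ satisfies growth conditions of order $1$ with constant $K$.
\end{enumerate}
In particular, if $f$ has countably many periodic points, then $V\setminus Y\subset X(f,K)$.
\end{proposition}

\begin{proof}
The last statement follows from the second, since the non-periodic points with a tangent plane are then dense in $V\setminus Y$.

\emph{Step 1: layers.} Fix a smooth periodic function $\sigma$ and numbers $t_+,t_-,t_*$ such that
\[
\sigma=0\text{ on }[-1,1],\qquad\sigma''=\pm1\text{ near }t_\pm,\qquad\sigma'(t_*+t)=t^2/2\text{ for }|t|\le10.
\]
At stage $j$, cover the set of points at distance at least $2/j$ from $Y$ by chart balls $B$ of a common radius $s$, each of which meets this set. We require that each concentric ball $5B$ lies in the domain of its chart and has diameter less than $1/j$. We also require that the balls $5B$ overlap with multiplicity bounded in terms of the atlas. Let $\chi_B$ be a cutoff function equal to $1$ on $2B$ and supported in $3B$, with $\|D^k\chi_B\|\le Cs^{-k}$ for $k\le2$.

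A \emph{layer} is a pair $(B,\zeta)$, where $\zeta\in\mathcal Z$ has norm at least $c_0/2$ on every admissible plane based in $5B$. We number the layers by $i=1,\dots,q$ and give them scales $\delta_i\le s$. Let $h^{(i)}$ be the time-one map of
\[
\eta\,\delta_i^2\,\chi_B(y)\,\sigma(\zeta(y)/\delta_i),
\]
and put $h_j=h^{(1)}\circ\dots\circ h^{(q)}$. Each $h^{(i)}$ is $C\eta\delta_i$-close to the identity in $C^0$, and $C\eta$-close in $C^1$. It is the identity where $\zeta(y)/\delta_i\in(-1,1)$ modulo the period. On $\frac32B$ it is the shear
\begin{equation}\label{eq:shear}
y\mapsto y+\eta\,\delta_i\,\sigma'(\zeta(y)/\delta_i)X_\zeta.
\end{equation}

If $\sum\delta_i$ is much smaller than $s$, each point is affected by a bounded number of layers. Every composition of consecutive $h^{(i)}$ is then $C\eta$-close to the identity in $C^1$. Hence there is $L_j\ge1$, independent of the scales, such that all compositions of consecutive factors of $g_j^{\,j}$ are $L_j$-bi-Lipschitz. We choose
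\begin{equation}\label{eq:scales}
\delta_0=s,\qquad\delta_i\le\frac{\delta_{i-1}}{jL_j^2},
\end{equation}
with $\delta_1$ so small that $\|h_j-\id\|_{C^0}\le\beta_j$. This proves the first claim.

\emph{Step 2: prescribing the phases.} Let $E$ be an admissible orbit over a non-periodic point $x\in V\setminus Y$, and fix $N$. Take $\bar y_0\in V_j$ converging to $x$, so that $\bar y_n=g_j^n(\bar y_0)\to f^nx$. We say that the layer $(B,\zeta)$ is \emph{met at step $n$}, where $1\le n\le N$, if $\bar y_n\in4B$. For large $j$ each layer is met at most once. Suppose that the $i$-th layer is met at step $n$, and let $y$ be close to $\bar y_0$. Let $w$ be the point to which $h^{(i)}$ is applied at step $n$ of the computation of $g_j^N(y)$. The \emph{phase} of the layer is $\zeta(w)/\delta_i$, modulo the period of $\sigma$.

We claim that, for any values prescribed for the layers which are met, there is $y_0\in V_j$ whose phases are within $C/j$ of these values. Moreover, its iterates $y_n=g_j^n(y_0)$ are within $Cs/j$ of $\bar y_n$ for $n\le N$.

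We start from $\bar y_0$ and correct the phases in the order of increasing $i$. The point $w$ lies on $(h^{(1)}\circ\dots\circ h^{(i)})^{-1}(V_j)$. By (A3), this set is locally a $C(\theta+\eta)$-Lipschitz graph over a plane on which $\zeta$ has norm at least $c_0/2$. So we reach the prescribed phase by moving $w$ along this set by at most $C\delta_i$. The rest of the trajectory then moves by at most $CL_j^2\delta_i$. By (\ref{eq:scales}), all later corrections together change a given phase by at most $C/j$. This proves the claim.

Since $f^nx\notin Y$, each $\bar y_n$ lies in a ball $B_n$ of the cover. Passing to a subsequence, we assume that the chart of $B_n$ does not depend on $j$. If $\zeta$ satisfies (\ref{eq:zeta}) for some nonzero $a\in E_n$, then by (A3) the pair $(B_n,\zeta)$ is a layer for large $j$. The layers which are not met at step $n$ act trivially within distance $cs$ of $y_n$.

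We will use the following computation twice. Let $\varphi:E_n\to E_n^\omega$ be $\theta$-Lipschitz, and let $u\in E_n$ and $w\in E_n^\omega$. Suppose that $u+w+\tau X_\zeta$ lies on the graph of $\varphi$. Comparing the $E_n^\omega$ components and pairing with $z\in E_n^\omega$, we get
\begin{equation}\label{eq:jump}
\big|\omega(z,\varphi(u))-\omega(z,w)-\tau\zeta(z)\big|\le C\theta|\tau|\,\|z\|.
\end{equation}

\emph{Step 3: proof of (\ref{eq:G1}).} Shifting time, we take the end times to be $0$ and $N$. Let $a\in E$ and $z\in E^\omega$ be nonzero. For $0<n<N$ choose $\zeta_n$ by (\ref{eq:zeta}) for $a_n,a_n,z_n$. We prescribe the phase $t_\pm$ for the layer $(B_n,\zeta_n)$, where the sign is that of $\zeta_n(a_n)\zeta_n(z_n)$. We prescribe the phase $0$ for all other layers which are met. After an arbitrarily small change of $y_0$, the set $V_j$ has a tangent plane at $y_0$, and hence at all $y_n$.

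Along a subsequence, these tangent planes converge to graphs of linear maps $\Phi_n:E_n\to E_n^\omega$ of norm at most $\theta$. By (\ref{eq:shear}), for $0<n<N$ the graph of $\Phi_n$ is the image of the graph of $\Phi_{n-1}$ under $Df$ followed by $v\mapsto v\pm\eta\zeta_n(v)X_{\zeta_n}$. For $n=N$ it is the image under $Df$ alone.

Put $\vartheta_n=\omega(z_n,\Phi_na_n)$ and $w=Df\,\Phi_{n-1}a_{n-1}\in E_n^\omega$. Then $\omega(z_n,w)=\vartheta_{n-1}$. For $0<n<N$ the point $a_n+w+\tau X_{\zeta_n}$, with $\tau=\pm\eta\zeta_n(a_n+w)$, lies on the graph of $\Phi_n$. This implies $\|w\|\le C(\theta+\eta)\|a_n\|$. By (\ref{eq:jump}),
\[
\vartheta_n-\vartheta_{n-1}\ge\eta\big(c_0^2-C(\theta+\eta)\big)\|a_n\|\,\|z_n\|\qquad(0<n<N).
\]
Also $\vartheta_N=\vartheta_{N-1}$ and $|\vartheta_n|\le C\|a_n\|\,\|z_n\|$. Since $\theta$ and $\eta$ are small, summation gives (\ref{eq:G1}) with $K=C/\eta$.

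\emph{Step 4: proof of (\ref{eq:G2}).} Let $0<l<N$, and let $a_l,b_l,z_l$ be unit vectors in the chart of $B_l$. Choose $\zeta$ for them by (\ref{eq:zeta}). We prescribe the phase $t_*$ for the layer $(B_l,\zeta)$, and the phase $0$ for all other layers which are met. Let $\delta$ be the scale of $(B_l,\zeta)$. We move the origins to the points $y_n$ and magnify by $1/\delta$.

By (\ref{eq:scales}), the layers with larger scales act trivially within distance $cj\delta$ of the trajectory. The layers with smaller scales move points by at most $C\delta/j$ in total. So at each step $n\ne l$ the magnified maps $g_j$ converge locally uniformly to $Df(f^{n-1}x)$. At step $l$ they converge to $S\circ Df(f^{l-1}x)$, where
\[
S(v)=v+\eta\,\sigma'(t_*+\zeta(v))X_\zeta.
\]
Along a subsequence, the magnified manifolds converge to graphs of $\theta$-Lipschitz maps $\varphi_n:E_n\to E_n^\omega$ with $\varphi_n(0)=0$. The limit maps send each of these graphs into the next one.

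For $u\in E$ put $F_n(u)=\omega(z_n,\varphi_n(u_n))$. Since $Df$ preserves the splittings, $F_n=F_{n-1}$ for $n\ne l$. At step $l$, let $\|u_l\|\le2$ and $w=Df\,\varphi_{l-1}(u_{l-1})$. The point $S(u_l+w)$ lies on the graph of $\varphi_l$, and $\|S(v)-v\|\le C\eta\|v\|$. Hence $\|w\|\le C(\theta+\eta)$. Now (\ref{eq:jump}), with $\tau=\eta\zeta(u_l+w)^2/2$, gives
\[
\Big|F_N(u)-F_0(u)-\frac\eta2\zeta(u_l)^2\zeta(z_l)\Big|\le C\eta(\theta+\eta).
\]
We apply $\Delta_a\Delta_b$ at $u=0$. Since $|\Delta_bF_0|\le C\|b_0\|\,\|z_0\|$ and $|\Delta_aF_N|\le C\|a_N\|\,\|z_N\|$, we obtain
\[
\eta\big(c_0^3-C(\theta+\eta)\big)\le C\big(\|b_0\|\,\|z_0\|+\|a_N\|\,\|z_N\|\big).
\]
This is (\ref{eq:G2}) with $K=C/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C1}]
Let $\mathcal U\subset\Symp^1(M)$ be open and nonempty, and take $f\in\mathcal U$ from Theorem \ref{th:Rob}. Fix $\eta$ so small that all maps $g_j$ given by Proposition \ref{prop:C1} lie in $\mathcal U$, and let $K=K(\cV,\eta)$. Let $\mathcal Y$ be the finite collection of manifolds from Lemma \ref{lem:finite}, and let $Y$ be their union.

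Each $V\in\mathcal Y$ is the maximal invariant set in a compact neighbourhood $U_V$. By compactness there is $0<\beta_j<1/j$ such that, for each $V\in\mathcal Y$, every full $\beta_j$-pseudo-orbit of $f$ in $U_V$ stays within $1/j$ of $V$. We apply Proposition \ref{prop:C1} with these $Y$ and $\beta_j$.

Suppose that each $g_j$ has an invariant $V_j\in\cV$ which is not a symplectic $1$-normally hyperbolic manifold. Along a subsequence, $V_j$ converges to an $f$-invariant $V\in\cV$. Both $V\setminus Y$ and $Y$ lie in $X(f,K)$, so $V\in\mathcal Y$. For large $j$ we have $V_j\subset U_V$. By the choice of $\beta_j$, the set $V_j$ then lies within $1/j$ of $V$, where $h_j=\id$. Thus $V_j$ is $f$-invariant, and $V_j=V$ by Lemma \ref{lem:open}. But $g_j=f$ near $V$, so $V_j$ is symplectic and normally hyperbolic for $g_j$. This contradiction shows that $\cG(\cV)$ is dense.
\end{proof}

\section{Persistent manifolds}\label{sec:persist}

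Here we use that the constant $K$ in Propositions \ref{prop:Cr} and \ref{prop:C1} does not depend on the map.

\begin{proof}[Proof of Theorem \ref{th:persist}]
Let $\cV$ be an arbitrarily small family of order $r$ around $V$. If $r=1$, we choose it as in Section \ref{sec:C1}. By persistence, every map in some neighbourhood $\mathcal U$ of $f$ has an invariant manifold in $\cV$. Take $f_i\to f$ from Theorem \ref{th:Rob}. For small $\eta$ and all large $i$, we have $h\circ f_i\in\mathcal U$ for every symplectomorphism $h$ with $\|h-\id\|_{C^r}\le C\eta$.

We apply to $f_i$ Proposition \ref{prop:Cr} or, if $r=1$, Proposition \ref{prop:C1} with $Y=\emptyset$. This gives an $f_i$-invariant $W_i\in\cV$. For $r\ge2$ its tangent spaces satisfy growth conditions with constant $K$, and for $r=1$ it lies in $X(f_i,K)$. These conditions are closed, so a limit $W\in\cV$ of the $W_i$ is $f$-invariant and satisfies them for $f$. By Theorem \ref{th:criterion} or Lemma \ref{lem:finite}, $W$ is symplectic and $r$-normally hyperbolic. This proves the first claim.

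If $V$ is locally maximal and $\cV$ is small, then $W\subset V$, and $W=V$ by invariance of domain. The converse implication is Theorem \ref{th:HPS}.
\end{proof}

\section{Entropy on invariant manifolds}\label{sec:entropy}

Positive entropy gives many orbit segments with almost the same endpoints, which can be perturbed independently of each other. Near these endpoints a $C^r$ manifold is very close to one of relatively few polynomial discs. A random perturbation is unlikely to keep all the segments on such discs.

\begin{lemma}\label{lem:orbits}
Let $V$ be a compact invariant set of a diffeomorphism $f$ of $M$, with $h_{\rm top}(f|_V)>h>0$. Let $\kappa=h/(5\nu)$ and $p\ge1$. For every sufficiently large $N$ the following holds with $\rho=e^{-\kappa N}$ and $\delta=e^{-\sqrt N}$. There are $y_1,\dots,y_p\in V$ and $1\le n\le N$ such that:
\begin{enumerate}
\item $d(y_i,y_1)\le\rho$ and $d(f^Ny_i,f^Ny_1)\le\rho$ for all $i$;
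\item $d(f^ny_i,f^ky_l)\ge\delta$ whenever $0\le k\le N$ and $(l,k)\ne(i,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{app:orbits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:entropy}]
For $r=1$ the bound follows from the standard inequality $h_{\rm top}(f)\le\nu\log\|Df\|$. Fix $r\ge2$, a family $\cV$ of order $r$, and rational numbers $h>0$ and $L>1$ such that $\kappa=h/(5\nu)$ satisfies
\begin{equation}\label{eq:gap}
r\kappa>(\nu+1)\log L.
\end{equation}
In this proof the constants may depend on these data, but not on $N$.

\emph{Step 1: discs.} For small $\rho$ there is a collection $\mathcal F$ of at most $\rho^{-b}$ discs, with $b=b(\cV)$, which has the following property. For $y\in V\in\cV$ there is $S\in\mathcal F$ such that $V\cap B(y,3\rho)$ lies within $C\rho^r$ of $S$, and $S$ lies within $C\rho^r$ of $V$. To obtain $S$, take the Taylor polynomial of degree $r-1$ of the parametrization of $V$ in local coordinates. Round its coefficients to multiples of $\rho^r$, and restrict it to a cube of side $C\rho$.

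Each disc is a uniformly Lipschitz image of such a cube. So it has a $\frac12\rho L^{-N}$-net with at most $CL^{\nu N}$ points, and we fix one. Since $d<\nu$, the $\epsilon$-neighbourhood of a disc has volume at most $C\epsilon$.

By (\ref{eq:gap}) we can fix $p$ with
\begin{equation}\label{eq:p}
2b\kappa+p\big((\nu+1)\log L-r\kappa\big)<0.
\end{equation}
For $N_0\in\mathbb N$, let $\mathcal B$ be the set of $g\in\Symp^\infty(M)$ with $\|Dg\|<L$ which have an invariant $V\in\cV$ satisfying the conclusion of Lemma \ref{lem:orbits} for all $N\ge N_0$. By that lemma, every map violating (\ref{eq:entropy}) lies in one of these countably many sets. We show that $\mathcal B$ is nowhere dense.

\emph{Step 2: the random perturbation.} Fix $f\in\Symp^\infty(M)$ and let $N\ge N_0$ be large. Let $\rho,\delta$ be as in Lemma \ref{lem:orbits}, and let $s=e^{-N^{2/3}}$. Cover $M$ by $q\le C\delta^{-\nu}$ chart balls $B_k$ of radius $c\delta$, such that each $3B_k$ has diameter less than $\delta/4$. For $t_k\in\mathbb R^\nu$ with $\|t_k\|\le s$, a cutoff of a linear Hamiltonian gives a symplectomorphism $h_k$ which is supported in $3B_k$ and is the translation by $t_k$ on $2B_k$. For $t=(t_1,\dots,t_q)$ put
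\[
g_t=h_1\circ\dots\circ h_q\circ f.
\]
Since $qs\delta^{-i}\to0$ for every $i$, we have $g_t\to f$ in $C^\infty$ as $N\to\infty$, uniformly in $t$. The maps $h_k$ together move points by $o(\delta)$.

We choose the $t_k$ independently and uniformly in the ball of radius $s$. Call $t$ \emph{bad} if some $g\in\mathcal B$ is within $C^0$ distance $\rho^r$ of $g_t$. If $t$ is not bad, then a neighbourhood of $g_t$ misses $\mathcal B$. So it suffices to show that the probability of a bad $t$ tends to zero.

\emph{Step 3: describing a bad parameter.} Let $t$ be bad, and take the corresponding $g$, $V$, $y_i$ and $n$. Let $S,S'\in\mathcal F$ be discs for the points $y_1$ and $g^Ny_1$. For each $i$ let $w_i$ be the point of the net of $S$ closest to $y_i$, and choose $k(i)$ with $g^ny_i\in B_{k(i)}$. By Lemma \ref{lem:orbits} the indices $k(i)$ are distinct.

Put $\epsilon=CN\rho^rL^N$, with $C$ large. By (\ref{eq:gap}) we have $(r-1)\kappa>\log L$, so $\epsilon=o(\rho)$. There is $y_i'\in V$ within $C\rho^r$ of $w_i$, and then $d(y_i',y_i)\le\rho L^{-N}$. Up to time $N$, the $g$-orbit of $y_i'$ stays within $\rho$ of that of $y_i$, and the $g_t$-orbit of $w_i$ stays within $\epsilon$ of the $g$-orbit of $y'_i$. Since $g^Ny_i'\in V\cap B(g^Ny_1,3\rho)$, we get
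\begin{equation}\label{eq:target}
d\big(g_t^N(w_i),S'\big)\le2\epsilon\qquad(i=1,\dots,p).
\end{equation}
Now use the second property in Lemma \ref{lem:orbits}, together with $\rho=o(\delta)$. In the computation of $g_t^N(w_i)$, the factors $h_{k(1)},\dots,h_{k(p)}$ act trivially, with a single exception: at step $n$ the factor $h_{k(i)}$ acts as the translation by $t_{k(i)}$.

\emph{Step 4: counting.} Fix the data $S,S',n,(w_i),(k(i))$, and all parameters other than $t_{k(1)},\dots,t_{k(p)}$. For any $t$ which is bad with these data, Step 3 gives
\[
g_t^N(w_i)=\Psi_i\big(w_i^*+t_{k(i)}\big).
\]
Here the point $w_i^*$ and the symplectomorphism $\Psi_i$ are computed with these $p$ parameters set to zero, so they do not depend on them. Since $\Psi_i$ preserves volume, (\ref{eq:target}) confines each $t_{k(i)}$ to a fixed set of probability at most $C\epsilon s^{-\nu}$. Summing over the data, the probability of a bad $t$ is at most
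\[
\rho^{-2b}N\big(CqL^{\nu N}\epsilon s^{-\nu}\big)^p
=\exp\Big(N\big[2b\kappa+p((\nu+1)\log L-r\kappa)\big]+o(N)\Big).
\]
By (\ref{eq:p}) this tends to zero.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:towers}}\label{app:towers}

Let $\Sigma$ be a maximal $\delta/(3j)$-separated subset of $M$. Call distinct $p,p'\in\Sigma$ neighbours if they violate the first property of the lemma. Since the iterates of $f$ are bi-Lipschitz, each point has at most $Q$ neighbours, with $Q$ independent of $\delta$.

Let $J$ be the number of labels. We give each point of $\Sigma$ either a label or a blank, independently and uniformly among these $J+1$ options. Let $P$ consist of the labelled points all of whose neighbours are blank. The first property then holds.

Fix a label and a geodesic segment of length $\delta^{2/3}$. Taking points spaced by $\delta$ along the segment, we find at least $\delta^{-1/3}$ distinct points of $\Sigma$ within $\delta/(3j)$ of it. Among them we can select at least $\delta^{-1/3}/(Q+1)^2$ points, no two of which are neighbours or have a common neighbour. Each selected point belongs to $P$ and has the given label with probability at least $(J+1)^{-Q-1}$. These events are independent. So they all fail with probability at most $\exp(-c\delta^{-1/3})$, with $c$ independent of $\delta$.

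There is a set of at most $\delta^{-C}$ such segments which approximates every geodesic segment of length $\delta^{2/3}$ to within Hausdorff distance $\delta/(3j)$. For small $\delta$ we have $J\delta^{-C}\exp(-c\delta^{-1/3})<1$. Hence some outcome also has the second property. \qed

\section{Proof of Lemma \ref{lem:orbits}}\label{app:orbits}

By the variational principle there is an ergodic measure $\mu$ on $V$ with entropy larger than $h$. Choose a finite partition $\cP$ of $M$ with $h_\mu(f,\cP)>h$, such that the $\epsilon$-neighbourhood of the boundaries of its atoms has measure at most $C\epsilon$. A partition generated by small balls will do, if each radius is a differentiability point of the measure of the ball as a function of the radius.

Let $\ell=\lfloor N^{1/3}\rfloor$ and $\cP_\ell=\bigvee_{0\le k<\ell}f^{-k}\cP$. Let $G$ be the set of $x$ such that
\[
B(x,2\delta)\subset\cP_\ell(x)\qquad\text{and}\qquad d(f^kx,x)\ge\delta\quad\text{for }0<|k|\le N.
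\]
We claim that $\mu(G)\to1$ as $N\to\infty$. The first condition fails on a set of measure at most $C\ell\|Df\|^\ell\delta$, which tends to zero. The Ornstein--Weiss theorem (\cite{OW}, \cite[Section II.5]{Sh}) states that the first return time $R_\ell(x)$ of $x$ to $\cP_\ell(x)$ satisfies $\frac1\ell\log R_\ell(x)\to h_\mu(f,\cP)$ almost everywhere. Thus $R_\ell>N$ on a set of measure tending to one. This gives the second condition for $k>0$. The same argument for $f^{-1}$ gives it for $k<0$.

Let $\mathcal R$ be a partition of $M$ into at most $C\rho^{-\nu}$ sets of diameter at most $\rho$, and let $\cQ=\mathcal R\vee f^{-N}\mathcal R$. Then $H_\mu(\cQ)\le\frac25hN+O(1)$. Consider the times $n=1+i\ell$ with $0\le i<I=\lfloor N/\ell\rfloor$. The join of the corresponding partitions $f^{-n}\cP_\ell$ has entropy at least $hI\ell$. By subadditivity, for large $N$ one of these times satisfies
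\[
H_\mu(f^{-n}\cP_\ell\mid\cQ)\ge h\ell/2.
\]
It follows that some atom of $\cQ$ contains a set $W\subset V\cap f^{-n}G$ of at least $e^{h\ell/4}$ points lying in distinct atoms of $f^{-n}\cP_\ell$. Otherwise the conditional entropy would be at most
\[
\log2+h\ell/4+(1-\mu(G))\,\ell\log\#\cP<h\ell/2.
\]

Any points of $W$ have the first property of the lemma. By the definition of $G$, they have the second property for $l=i$, and the set $f^n(W)$ is $2\delta$-separated. Hence, for each $y\in W$, the segment $y,\dots,f^Ny$ comes closer than $\delta$ to at most $N+1$ points of $f^n(W)$. Choose $y_1,\dots,y_p$ independently and uniformly in $W$. The second property fails with probability at most $p^2(N+1)e^{-h\ell/4}$, which is less than one for large $N$. \qed

\end{document}
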